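\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ud}{\,\mathrm{d}}

\title{Evaporating split--merge processes arising from inclusion processes with a slow phase on the planar lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the scaling limit of inclusion processes with a slow phase on the two-dimensional nearest-neighbour torus, far from equilibrium. With $L$ sites and on the time scale $L^2\log L$, the ranked cluster masses converge to a jump process on the Kingman simplex. Clusters merge, split, and evaporate at a common speed, equal to the excess of the condensed mass over its equilibrium value. The exchange of mass between the two phases differs from the one found by Gabriel on the complete graph. A supersaturated fluid condenses instantaneously, even if no cluster is present, whereas an oversized condensate evaporates continuously, at a rate set by the random number of its clusters. The limit converges to a Poisson--Dirichlet law above the critical density and dies out in finite time below it.

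The proof combines entropy estimates with explicit subsolutions for a finite sample of particles. These give one-sided bounds, which conservation of probability turns into identities.
\end{abstract}

\noindent{\small\textit{Keywords.} Inclusion process, condensation, Poisson--Dirichlet, coagulation--fragmentation.}

\noindent{\small\textit{MSC classification.} Primary: 60K35, 60J25. Secondary: 82C22, 82C26.}

\tableofcontents

\section{Introduction}

Let $V=(\mathbf Z/n\mathbf Z)^2$ be the torus with $L=n^2$ sites. We consider $N$ particles on $V$ with generator
\begin{equation}\label{gen}
\fL F(\eta)=\sum_{x\sim y}u(\eta_x)\big(a+u(\eta_y)\big)\big[F(\eta^{x,y})-F(\eta)\big],\qquad a=\frac\theta L .
\end{equation}
The sum runs over ordered pairs of neighbours, and $\eta^{x,y}$ is $\eta$ with one particle moved from $x$ to $y$. We fix $\theta>0$, a threshold $A\ge1$ and constants $q_0=0$, $q_1,\dots,q_A>0$, and take
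\begin{equation}\label{rates}
u(k)=\frac{q_k}{L}\quad(k\le A),\qquad u(k)=k-A\quad(k>A).
\end{equation}
Particles above the threshold form the \emph{fast phase} and interact as in the classical inclusion process $u(k)=k$ of \cite{GKR07}. The others form the \emph{slow phase}, or fluid. We study the thermodynamic limit $N/L\to\rho>0$.

The stationary states of such models do not depend on the graph. Above a critical density, the excess mass forms macroscopic clusters with Poisson--Dirichlet statistics \cite{CGG22}. The dynamics is understood on the complete graph. There the classical process converges to the diffusion of Ethier and Kurtz \cite{EK81,CGG24}. Gabriel \cite{Gab25} showed that a slow phase modulates this diffusion through a deterministic system of differential equations. His class of rates contains \eqref{gen}--\eqref{rates}, and he asked what happens on a growing nearest-neighbour lattice.

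On lattices, the results we know of concern the classical process. Condensates on a fixed graph are treated in \cite{GRV13,BDG17}. In one dimension, two particles converge to sticky Brownian motions \cite{ACR21}, and finitely many condensates to coalescing Brownian motions \cite{KL26}. A slow phase brings two further difficulties. The moments of the occupation numbers no longer satisfy closed equations. Moreover, the fluid barely moves unless a cluster passes, so it is not in local equilibrium.

We answer Gabriel's question in dimension two for the rates \eqref{rates}. Theorem~\ref{main} shows that the ranked masses of the fast phase converge to a Markov process $X$, whose total mass $|X_t|$ relaxes to a value $\gamma_*$ according to
\begin{equation}\label{intro}
|X_t|-\gamma_*=\big(|X_0|-\gamma_*\big)_+\exp\Big(-\int_0^tK(X_r)\ud r\Big),\qquad t>0 .
\end{equation}
Here $K$ is the number of macroscopic clusters. In \cite{Gab25} the condensed mass is deterministic and continuous, and the state without condensate is absorbing. In \eqref{intro} a deficit of condensed mass is filled at once, and an excess decays at a rate that depends on how the condensate has fragmented.

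\section{Setup and main result}

Write $\xi_x=(\eta_x-A)_+$ and $b_x=\eta_x\wedge A$ for the numbers of fast and slow particles at $x$. The site $x$ is \emph{fast} if $\xi_x>0$ and \emph{slow} otherwise. Put $r_k=\theta+q_k$, and let $\nu$ be the probability law on $\{0,\dots,A\}$ with $\nu(k)r_k=\nu(k+1)q_{k+1}$. Every strictly positive law $\nu$ arises in this way, for every $\theta$. Define
\[
\rho_c=\sum_k k\,\nu(k),\qquad \gamma_*=1-\frac{\rho_c}{\rho}.
\]
Note that $\gamma_*$ is negative below the critical density $\rho_c$.

\subsection{The evaporating split--merge process}

Let $\overline\nabla$ be the Kingman simplex of sequences $p_1\ge p_2\ge\dots\ge0$ with $|p|:=\sum_ip_i\le1$, with the product topology. Let $K(p)$ be the number of positive entries and $\varphi_m(p)=\sum_ip_i^m$. Denote by $\mD$ the algebra generated by $1,\varphi_2,\varphi_3,\dots$. The map $M_{ij}$ merges $p_i$ and $p_j$, the map $S_{i,v}$ splits $p_i$ into $vp_i$ and $(1-v)p_i$, and both reorder the result. For $\Phi\in\mD$ set
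\begin{equation}\label{limgen}
\begin{aligned}
\mA\Phi(p)={}&\sum_{i\ne j}\big[\Phi(M_{ij}p)-\Phi(p)\big]
+\theta\sum_i\int_0^1\big[\Phi(S_{i,v}p)-\Phi(p)\big]\frac{\ud v}{v(1-v)}\\
&+(\gamma_*-|p|)\sum_i\partial_i\Phi(p).
\end{aligned}
\end{equation}
The first line describes an exchangeable fragmentation--coalescence process \cite{Ber04}; see \cite{Ber08} for other such processes with Poisson--Dirichlet equilibria. The last term couples all clusters through the mass of the fluid.

\begin{proposition}[The limit process]\label{wellposed}
For every $p\in\overline\nabla$, the martingale problem for $(\mA,\mD)$ has exactly one c\`adl\`ag solution, in law, with $X_0=p$ and $|X_t|\ge\gamma_*$ for almost every $t$. It satisfies \eqref{intro}, and $t\mapsto|X_t|$ is continuous on $(0,\infty)$, and also at $0$ if $|p|\ge\gamma_*$. Moreover:
\begin{enumerate}
\item[(i)] if $\rho>\rho_c$, then $X_t/\gamma_*$ converges in law to $\mathrm{PD}(\theta)$ as $t\to\infty$;
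\item[(ii)] if $\rho=\rho_c$, then $|X_t|\le|p|e^{-t}$;
\item[(iii)] if $\rho<\rho_c$, then $X_t=0$ for all $t\ge\log(1+|p|/|\gamma_*|)$.
\end{enumerate}
\end{proposition}

We call $X$ the \emph{evaporating split--merge process}.

\subsection{Scaling limit on the planar lattice}

Let $\eta_t$ be the configuration at time $Tt$, where
\[
T=\frac{L^2\log L}{4\pi\theta},
\]
and let $X^L_t\in\overline\nabla$ be the decreasing rearrangement of $(\xi_x/N)_{x\in V}$ at that time. We write $|z|$ for the graph distance from $z$ to $0$.

\begin{theorem}\label{main}
Let $N/L\to\rho>0$ and $X^L_0\to p\in\overline\nabla$. Assume that the deterministic initial configurations satisfy
\begin{equation}\label{sep}
\frac1{N^2}\sum_{0<|x-y|\le n^{1-\delta}}\xi_x\xi_y\longrightarrow0\qquad\text{for every }\delta>0 .
\end{equation}
Then $X^L$ converges in law, in $L^1_{\rm loc}([0,\infty);\overline\nabla)$, to the evaporating split--merge process started from $p$. If $\rho\ne\rho_c$, the convergence holds in $L^1_{\rm loc}([0,\infty);\ell^1)$. In particular, the fraction of fast particles then converges to $|X|$.
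\end{theorem}

Condition \eqref{sep} only says that macroscopic masses do not start so close together that they may merge in an initial layer. It holds for bounded configurations, and when all particles start on one site. Nothing is assumed about the profile or the local statistics of the fluid. The topology ignores the short periods during which a moving cluster is spread over two sites.

We point out two limits of the result. First, Gabriel's class allows the difference $r_k-q_k$ to depend on $k$, as it does in his leading example. We need it to be constant, so that the current across an edge is a gradient. Second, the proof uses recurrence of the planar random walk, and we make no claim in other dimensions.

\subsection*{Overview of the article}

Section~\ref{s:limit} studies the limit process. Section~\ref{s:main} reduces Theorem~\ref{main} to two propositions. The first is proved in Section~\ref{s:inst}. The second is proved in Section~\ref{s:gen}, using the local equilibrium established in Section~\ref{s:local}.

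Several tools are borrowed. We use the entropy method of \cite{GPV88}, the duality of the classical process \cite{GKR07}, and an expansion in $a$ around the pure inclusion dynamics as in \cite{GRV13,KS24}. Logarithmic distances are the standard coordinates for planar coalescing walks \cite{CG86,Cox89}. The two-point identity \eqref{quad} resembles that of the chipping model \cite{RM01}, and the coupling in Lemma~\ref{unique} is in the spirit of \cite{FL09}.

\subsection*{Notation}

Constants $c,C$ do not depend on $L$. They may depend on the model, the time horizon, the sample size $k$ and a fixed radius $R$. We write $\Delta f(x)=\sum_{y\sim x}[f(y)-f(x)]$ and $[k]=\{1,\dots,k\}$. The Beta function is $\mathrm B$, and $\#\eta$ is the number of fast sites.

\section{Evaporating split--merge processes}\label{s:limit}

Fast mass may sit in clusters too small to be visible in $X$. We first allow for this in the martingale problem and then show that it does not occur.

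For $\Phi\in\mD$, the function $\mA\Phi$ is a polynomial in $\varphi_1=|p|,\varphi_2,\dots$, whose degree in $p$ is at most that of $\Phi$. We have $\mA\varphi_2=2\gamma_*\varphi_1-2(1+\theta)\varphi_2$. For $m\ge3$, the only term of $\mA\varphi_m$ that contains $\varphi_1$ is $m\varphi_1\varphi_{m-1}$. The carr\'e du champ does not contain $\varphi_1$. Hence $\mA\Phi$ is affine in $\varphi_1$, and replacing $\varphi_1$ by $\gamma=|p|+d$ gives
\begin{equation}\label{relaxed}
\mA_\gamma\Phi=\mA\Phi+d\Big[\sum_i\partial_i\Phi+2(\gamma_*-|p|)\frac{\partial\Phi}{\partial\varphi_2}\Big].
\end{equation}
A \emph{relaxed solution} consists of a c\`adl\`ag process $X$ with $X_0=p$ and a progressive process $\gamma$ with $|X_t|\vee\gamma_*\le\gamma_t\le1$ for almost every $t$, such that $\Phi(X_t)-\int_0^t\mA_{\gamma_r}\Phi(X_r)\ud r$ is a martingale for all $\Phi\in\mD$.

\subsection{Well-posedness of the dynamics}

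\begin{lemma}[Mass balance]\label{mass}
Every relaxed solution satisfies \eqref{intro} and the continuity statement of Proposition~\ref{wellposed}, and $X$ solves the martingale problem for $\mA$. If $\rho\neq\rho_c$, then $\gamma_t=|X_t|$ for almost every $t$.
\end{lemma}

\begin{proof}
By polynomial approximation, the martingale property extends to $C^2$ functions of $\sum_i\psi(p_i)$, where $\psi\in C^2$ and $\psi(0)=\psi'(0)=0$. For $\Phi=\sum_i\psi(p_i)$, the term $2\,\partial\Phi/\partial\varphi_2$ is read as $\psi''(0)$. Put
\[
\kappa(r)=1-e^{-r/\delta},\qquad K_\delta=\sum_i\kappa(p_i),\qquad m_\delta=|p|-\delta K_\delta .
\]
Merging two masses $r,r'$ raises $m_\delta$ by $\delta\kappa(r)\kappa(r')$. Thus \eqref{relaxed} gives
\begin{equation}\label{mdelta}
\mA_\gamma m_\delta=\Big(K_\delta+\frac d\delta\Big)(\gamma_*-m_\delta)
-\delta\sum_i\kappa(p_i)^2-\theta\sum_i\int_0^1\frac{\delta\kappa(vp_i)\kappa((1-v)p_i)}{v(1-v)}\ud v .
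\end{equation}
Since $\delta\kappa(r)\le\delta\wedge r$, the last two terms and the carr\'e du champ of $m_\delta$ tend to zero boundedly and pointwise as $\delta\to0$. Along a subsequence, their contributions to $m_\delta(X_t)$ vanish almost surely, locally uniformly in $t$. Write $e_t=|X_t|-\gamma_*$. Variation of constants and monotone convergence yield, simultaneously for all $t$,
\begin{equation}\label{eformula}
e_t=e_0\exp\Big(-\int_0^tK(X_r)\ud r\Big)\,\one\Big\{\int_0^td_r\ud r=0\Big\}.
\end{equation}

If $e_t<0$ for some $t>0$, then $\gamma_r=|X_r|<\gamma_*$ almost everywhere on $(0,t)$, which is excluded. So $e_0\le0$ implies $e_t=0$ for all $t>0$. If $e_0>0$, then $e$ is non-increasing and left-continuous by \eqref{eformula}. It is also right-continuous, because $|\cdot|$ is lower semicontinuous on $\overline\nabla$. This proves \eqref{intro} and the continuity.

While $e>0$, we have $d=0$ almost everywhere by \eqref{eformula}. On an interval where $e=0$, the first term in \eqref{mdelta} equals $\delta K_\delta^2+dK_\delta$, and its integral tends to zero. Hence $dK=0$ almost everywhere there. For $\gamma_*>0$ this gives $d=0$. For $\gamma_*=0$ we have $X=0$, and then $\mA_\gamma\Phi=\mA\Phi$. For $\gamma_*<0$ there is no such interval.
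\end{proof}

\begin{lemma}[Uniqueness]\label{unique}
All relaxed solutions started from $p$ have the same law of $X$.
\end{lemma}

\begin{proof}
Let $\zeta=\inf\{t>0:e_t=0\}$. After $\zeta$ we may replace $\varphi_1$ by $\gamma_*$. The generator then maps polynomials of a given degree to polynomials of at most that degree. The conditional moments solve finite linear systems, so $X_\zeta$ determines the conditional law of the future. It remains to treat $[0,\zeta)$ when $e_0>0$.

Apply \cite[Theorem~II.2.42]{JS} to the processes $(\varphi_2(X),\dots,\varphi_m(X))$. It shows that the jumps of $X$ have the compensator prescribed by \eqref{limgen}, and that there is no continuous martingale part. In particular, $X$ does not jump at the predictable time $\zeta$. By \cite[Theorem~II.7.4]{IW}, on an extended probability space the jumps are driven by a Poisson measure. It applies $M_{ij}$ at rate $2$ for each $i<j$, and $S_{i,v}$ at rate $\theta\ud v/(v(1-v))$.

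These jumps have $\ell^1$-size at most $2p_j$ and $2p_i(v\wedge(1-v))$ respectively. The compensator of their total size is therefore at most $C\int(1+K)\ud r$. By \eqref{intro}, the total size is finite on compact subsets of $[0,\zeta)$. For smooth $\psi$ vanishing near $0$, the process $\sum_i\psi(X_{t,i})$ is the sum of its jumps and of the drift $-e_t\sum_i\psi'(X_{t,i})$.

Let $R_hp=((p_i-h)_+)_i$. Translate $\psi$ along this drift, and use that $\|p-p'\|_1$ is the supremum of $\sum_i[\psi(p_i)-\psi(p_i')]$ over such $\psi$ that are $1$-Lipschitz. For $r<t<\zeta$ we obtain
\begin{equation}\label{transport}
\|X_t-R_hX_r\|_1\le\sum_{r<s\le t}\|X_s-X_{s-}\|_1,\qquad h=\int_r^te_s\ud s .
\end{equation}

Now construct $X^\ell$ from the same Poisson measure. It starts from the first $\ell$ entries of $p$, and only uses the points with indices at most $\ell$ and with $v\in[1/\ell,1-1/\ell]$. These are finitely many in bounded time. Between them, its positive entries decrease at speed $e^\ell=|X^\ell|-\gamma_*$. Thus $e^\ell_t=e^\ell_0\exp(-\int_0^tK(X^\ell_r)\ud r)$, and $e^\ell_0>0$ for large $\ell$.

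The maps $M_{ij}$, $S_{i,v}$ and $R_h$ do not increase $\ell^1$-distances, and $\|R_hp-R_{h'}p\|_1\le K(p)|h-h'|$. Fix $t<\zeta$ and let $D=\|X-X^\ell\|_1$, so that $|e-e^\ell|\le D$. Using \eqref{transport} on fine partitions, we get
\[
D_s\le\varepsilon_\ell+\int_0^sK(X^\ell_r)D_r\ud r,\qquad s\le t .
\]
Here $\varepsilon_\ell$ is $\sum_{i>\ell}p_i$ plus the total size of the omitted jumps of $X$ up to time $t$, and $\varepsilon_\ell\to0$. Gronwall's inequality gives $D_s\le\varepsilon_\ell e_0^\ell/e^\ell_s$. Since $e^\ell$ is continuous and $e^\ell_s\ge e_t-D_s$, it follows that $D\to0$ uniformly on $[0,t]$. So $\zeta$ and $(X_t)_{t<\zeta}$ are functions of the Poisson measure which do not depend on the solution.
\end{proof}

\subsection{Properties of the limit process}

\begin{proof}[Proof of Proposition~\ref{wellposed}]
A solution as in the statement is a relaxed solution with $\gamma=|X|$, so Lemmas~\ref{mass} and~\ref{unique} apply. Existence follows from the proof of Theorem~\ref{main} below, since every $p$ is a limit of configurations satisfying \eqref{sep}. Claims (ii) and (iii) follow from \eqref{intro}, because $K\ge1$ as long as $X\neq0$.

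For (i), we have $0\le e_t\le e^{-t}$ in the same way. Up to an error $O(e^{-t})$, the moments of $X_t/\gamma_*$ solve the forward equation of the following chain on partitions of $[k]$. Two blocks merge at rate $2$, and a block splits into given parts $P,Q$ at rate $2\theta\,\mathrm B(|P|,|Q|)$. This finite chain is irreducible. It is reversible for the Ewens weights $\prod_{P}\theta\,\Gamma(|P|)$, which are the sampling weights of $\mathrm{PD}(\theta)$.
\end{proof}

\section{Outline and proof of the main result}\label{s:main}

From now on we fix $0\le s<t$. We also fix variables $Z=Z_L\in[0,1]$ that depend on the process up to time $s$, and write
\begin{equation}\label{dynkin}
\av F=\E\Big[Z\int_s^tF(\eta_r)\ud r\Big],\qquad\text{so that}\qquad
T\av{\fL F}=\E\big[Z(F(\eta_t)-F(\eta_s))\big].
\end{equation}
The theorem rests on two propositions.

\begin{proposition}[Instantaneous condensation]\label{inst}
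For every $\delta>0$, we have $\av{\one\{|X^L|<\gamma_*-\delta\}}\to0$.
\end{proposition}

\begin{proposition}[Generator approximation]\label{approx}
There are uniformly bounded functions $\epsilon_L\ge0$, with $\epsilon_L(0)\to0$ and $\epsilon_L\to0$ in $L^1_{\rm loc}$, such that for every $\Phi\in\mD$
\[
\Big|\E\Big[Z\Big(\Phi(X^L_t)-\Phi(X^L_s)-\int_s^t\mA\Phi(X^L_r)\ud r\Big)\Big]\Big|\le C_\Phi\big(\epsilon_L(s)+\epsilon_L(t)\big)+o(1).
\]
\end{proposition}

To prove the second proposition, we sample $k$ particles and follow the partition formed by their positions. It changes through a flux along the logarithmic scale of distances. At macroscopic distances the flux is explicit. At bounded distances it is fixed by local equilibrium. We avoid describing encounters of three or more clusters by bounding the growth of the probability of each partition from below. These probabilities add up to one, so all the bounds are equalities.

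\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Phi\in\mD$ take values in $[0,1]$. Apply Proposition~\ref{approx} to $\Phi^2$ with $Z=1$, and to $\Phi$ with $Z=\Phi(X^L_s)$. This gives
\[
\E\big(\Phi(X^L_t)-\Phi(X^L_s)\big)^2\le C\big(t-s+\epsilon_L(s)+\epsilon_L(t)\big)+o(1).
\]
Hence $\Phi(X^L)$ is approximated in mean square by its averages over the intervals of a fine grid, uniformly for large $L$. As $\mD$ separates the points of the compact space $\overline\nabla$, the family $X^L$ is tight in $L^1_{\rm loc}$.

Let $(X,\gamma)$ be a limit point of $(X^L,|X^L|)$, with the weak $L^2_{\rm loc}$ topology in the second component. Then $\gamma\ge|X|$ by lower semicontinuity, and $\gamma\ge\gamma_*$ by Proposition~\ref{inst}. Let $Z$ be a continuous function of the path of this pair on $[0,s]$. Since $\mA\Phi$ is affine in $\varphi_1$, we can pass to the limit in Proposition~\ref{approx}, for almost all $s<t$ and also for $s=0$. After regularising the resulting martingales, $(X,\gamma)$ is a relaxed solution started from $p$. Lemmas~\ref{mass} and~\ref{unique} identify the limit.

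If $\rho\ne\rho_c$, then $\gamma=|X|$. In a Skorokhod representation, $|X^L|\to|X|$ weakly, and $(|X^L|-|X|)_-\to0$ in $L^1_{\rm loc}$ by lower semicontinuity. So the total masses converge strongly. Scheff\'e's lemma gives convergence in $\ell^1$.
\end{proof}

\section{Instantaneous condensation}\label{s:inst}

\subsection{A priori estimates}

\begin{lemma}\label{pair}
For all $z\ne0$,
\[
W(z):=\frac1{N^2}\Big\langle\sum_x\xi_x\xi_{x+z}\Big\rangle\le\frac CL\Big(t-s+\frac{\log(1+|z|)}{\log L}\Big).
\]
\end{lemma}

\begin{proof}
Write $u_x=u(\eta_x)$. For even $f$, a direct computation gives
\begin{equation}\label{quad}
\fL\sum_{x,y}f(x-y)\eta_x\eta_y=2a\sum_{x,y}\Delta f(x-y)u_x\eta_y+2\sum_{x\sim y}u_x(a+u_y)\big(f(0)-f(x-y)\big).
\end{equation}
For $|z|=1$, the choice $f=\one_{\{\pm z\}}$ and \eqref{dynkin} give $W(z)\le Ca(t-s)+C/T$.

For $|z|\ge2$, let $f$ be the Green function with poles $\pm z$ of the walk killed on the unit ball. The last sum in \eqref{quad} vanishes. Moreover, $\Delta f+\delta_z+\delta_{-z}$ is a measure of mass $2$ on the neighbours of $0$. Finally $\|f\|_\infty\le C\log(1+|z|)$, by the usual bound on effective resistances. Put $U(z)=N^{-2}\av{\sum_xu_x\eta_{x+z}}$. Then
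\[
U(z)+U(-z)\le2\max_{|e|=1}U(e)+\frac{C\log(1+|z|)}{aT}.
\]
It remains to note that $W\le U\le W+C(t-s)/L$.
\end{proof}

The process is reversible for $\mu(\eta)=\mathcal Z^{-1}\prod_xw(\eta_x)$, where $w(k+1)u(k+1)=w(k)(a+u(k))$. We normalise $w=\nu$ on $\{0,\dots,A\}$. Then
\begin{equation}\label{weights}
\frac c{Lj}\le w(A+j)\le\frac CL\quad(j\ge1),\qquad w(k)\big(a+u(k)\big)\ge\frac cL\quad(k\ge0).
\end{equation}
In particular, $-\log\mu(\eta)\le CL+\#\eta\log L$. Let $c(\eta,\eta')$ be the jump rates, let $h_r(\eta)=\E[Z;\eta_r=\eta]/\mu(\eta)$, and define
\[
\mE=\int_s^t\sum_{\eta,\eta'}\mu(\eta)c(\eta,\eta')\Big(\sqrt{h_r(\eta')}-\sqrt{h_r(\eta)}\Big)^2\ud r .
\]
The entropy production inequality and $Z\le1$ give
\begin{equation}\label{entropy}
T\mE\le1+\E\big[-\log\mu(\eta_{s'})\big]\qquad\text{for every }s'\le s .
\end{equation}

We also use the following path estimate. Suppose that $\eta,\eta'$ differ only on an edge $e$ carrying $M$ particles. Move these particles one at a time. By \eqref{weights} and the Cauchy--Schwarz inequality,
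\begin{equation}\label{path}
\mathcal Z^{-1}\prod_{z\notin e}w(\eta_z)\int_s^t\Big(\sqrt{h_r(\eta')}-\sqrt{h_r(\eta)}\Big)^2\ud r\le CML^2\,\mE_e(\eta).
\end{equation}
Here $\mE_e(\eta)$ is the part of $\mE$ that comes from jumps across $e$ between configurations equal to $\eta$ outside $e$.

\begin{lemma}\label{few}
We have $\av{\#\eta}\le CL^{1-c}$. If $s>0$, then $\mE=o(1/L)$, and every antisymmetric function $V$ satisfies
\begin{equation}\label{current}
\Big|\Big\langle\sum_{\eta'}c(\eta,\eta')V(\eta,\eta')\Big\rangle\Big|\le o(L^{-1/2})\,\Big\langle\sum_{\eta'}c(\eta,\eta')V(\eta,\eta')^2\Big\rangle^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{entropy}, $\mE\le C/L$ in any case. Call two consecutive fast sites of a row \emph{close} if their distance and both occupations are at most $M$. Given a close pair in $\eta$, move the content of the left site towards the right one by swapping adjacent contents, and finally merge the two. Call the result $\eta^*$.

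By \eqref{weights}, $\mu(\eta)\le C(M/L)\mu(\eta^*)$. At every step of the path, $\mu(\eta)$ is at most $C/L$ times the prefactor in \eqref{path}. A configuration and an edge are used by at most $M^C$ such paths. Hence the number of close pairs has average at most $M^C(1+L\mE)$. The other fast sites number at most $CL/M+n$. Taking for $M$ a small power of $L$ proves the first claim.

If $s>0$, there is therefore a time $s'\le s$ with $\E\,\#\eta_{s'}\le CL^{1-c}$. Then \eqref{entropy} gives $\mE\le CL/T=o(1/L)$. By reversibility, the average on the left of \eqref{current} equals
\[
\frac12\int_s^t\sum_{\eta,\eta'}\mu(\eta)c(\eta,\eta')\big(h_r(\eta)-h_r(\eta')\big)V(\eta,\eta')\ud r .
\]
Factor the difference of squares and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{inst}}

The idea is to carry the excess of a supersaturated stretch of fluid to a single site, along paths on which entropy is gained exponentially fast.

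We may assume $s>0$. Let $m=\lceil C_1\log L\rceil$ with $C_1$ large. Call $x$ a \emph{seed} if the next $m$ sites in its row are slow, with occupations $\beta_1,\dots,\beta_m$ such that
\[
\beta_1+\dots+\beta_j\ge(\rho_c+\delta)j\qquad\text{for all }j\le m .
\]
Consider the partial sums of $b-\rho_c-\delta$ along a row with positive total, continued periodically. Their future minimum increases only at sites from which all partial sums are non-negative, and then by at most $A$. So if $\sum_xb_x\ge(\rho_c+2\delta)L$, there are at least $\delta L/A-m\,\#\eta$ seeds. Since $\sum_xb_x=N(1-|X^L|)$, by Lemma~\ref{few} it suffices to show that the number of seeds has average $o(L)$.

Let $\beta'_1,\dots,\beta'_m$ be independent with law $\nu$, conditioned on $\beta'_1+\dots+\beta'_j\le(\rho_c+\delta)j$ for all $j$. The conditioning has probability bounded below. Given a seed $x$ of $\eta$, define $\eta^j$ by putting $\beta'_1,\dots,\beta'_{j-1}$ on the first $j-1$ sites after $x$, and $\sum_{i\le j}\beta_i-\sum_{i<j}\beta'_i\ge0$ particles on the $j$-th. Then $\eta^1=\eta$. The configurations $\eta^j$ and $\eta^{j+1}$ differ on one edge $e_j$, which carries at most $A(j+1)$ particles. We have
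\[
\sqrt{h(\eta)}\le\sqrt{h(\eta^m)}+\sum_{j<m}\Big|\sqrt{h(\eta^{j+1})}-\sqrt{h(\eta^j)}\Big| .
\]
Take the $L^2$-norm with respect to $\mu$ restricted to $\{x\text{ is a seed}\}$, the law of $\beta'$, and time.

In the $j$-th term, fix the values of $\eta^j$ outside $e_j$. The possible $(\beta_1,\dots,\beta_{j+1})$ have total $\nu$-weight at most $e^{-cj}$, by Hoeffding's inequality. So by \eqref{path} the squared norm is at most $Cje^{-cj}L^2\mE(e_j)$, where $\mE(e)$ is the part of $\mE$ due to the edge $e$. In the same way, \eqref{weights} bounds the squared norm of $\sqrt{h(\eta^m)}$ by $CLme^{-cm}=o(1)$. Summing over $j$ and then over $x$, the number of seeds has average at most $CL^2\mE+o(L)=o(L)$. \qed

\section{Local equilibrium near a cluster}\label{s:local}

\subsection{Samples}

A \emph{sample} is a pair $(S,\bx)$ with $S\subset[k]$ and $\bx\in V^k$. Its weight $m_S(\bx)$ is $N^{-k}$ times the number of ways to choose distinct particles at $x_1,\dots,x_k$ that are slow for $i\in S$ and fast for $i\notin S$. Fast coordinates on the same site form a \emph{group}, and each slow coordinate is a group by itself. The groups form a partition $\tau$ of $[k]$. We write $x_P$ for the position of the group $P$, and $\tau^{PQ}$ for $\tau$ with $P$ and $Q$ merged.

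Summing a slow coordinate over a set of $j$ sites costs a factor $Cj/L$. Together with Lemma~\ref{pair}, this gives
\begin{equation}\label{apriori}
\big\langle m(\text{two groups have displacement }z)\big\rangle\le C/L\qquad\text{for all }z ,
\end{equation}
where $m(\cdot)$ is the total weight of a set of samples. The same bound holds for sampling with replacement.

Let $\nabla_{xy}$ be the increment when one fast particle moves from $x$ to $y$, with $b$ held fixed. Let $\fS=\sum_{x\sim y}\xi_x(a+\xi_y)\nabla_{xy}$ be the classical inclusion generator. On $V^k$, let $\mL=a\sD+\sI$. Under $\sD$ each coordinate jumps to each neighbouring site at rate one. Under $\sI$ each coordinate jumps onto each adjacent coordinate at rate one. The classical duality reads
\begin{equation}\label{dual}
\fS\sum_\bx f(\bx)m_\emptyset(\bx)=\sum_\bx\mL f(\bx)\,m_\emptyset(\bx).
\end{equation}
Indeed, jumps of sampled particles onto unsampled ones cancel when the two are interchanged.

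Call $\bx$ \emph{separated} if no two coordinates are adjacent. The chain $Y$ generated by $\sI$ is absorbed in a separated tuple at a time $\varsigma$ of bounded mean, and no coordinate moves further than $k$. Define
\[
\Pi f(\bx)=\E_\bx f(Y_\varsigma),\qquad f_1(\bx)=\E_\bx\int_0^\varsigma\sD\Pi f(Y_r)\ud r,\qquad\hat f=\Pi f+af_1 .
\]
Then
\begin{equation}\label{ext}
\sI\Pi f=0,\qquad\mL\hat f=a\one_{\rm separated}\,\sD\Pi f+a^2\sD f_1 .
\end{equation}
A coordinate that steps out of a group $P$ is followed by the whole group with probability $1/|P|$. So if the occupied sites are at mutual distance at least $3$, then
\begin{equation}\label{block}
\sD\Pi f=\sum_P\Delta_Pf ,
\end{equation}
where the Laplacian $\Delta_P$ moves the whole group $P$.

\subsection{Comparison with the classical process}

A jump from a fast site $x$ to a site $y$ with $\eta_y<A$ is a \emph{deposition}. Given a function $F(\xi,b)$, put
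\[
V=F(\xi-\delta_x,b+\delta_y)-F(\xi-\delta_x+\delta_y,b)
\]
on depositions. Extend $V$ antisymmetrically to their reverses, and by zero to all other jumps. Fast particles enter a slow site $y$ as fast particles at rate $\xi_xr_A\one\{b_y=A\}/L$, instead of $\xi_x\theta/L$ under $\fS$. Since $r_A\one\{b=A\}-\theta=q_b-r_b\one\{b<A\}$, we obtain
\begin{equation}\label{decomp}
\fL F-\fS F=\sum_{\eta'}cV+\sum_{x\sim y,\ \xi_y=0}\frac{q_{b_y}\xi_x}{L}\Big[\nabla_{xy}F(\xi,b)-\nabla_{xy}F(\xi+\delta_x,b-\delta_y)\Big]+\mathcal R .
\end{equation}
The remainder $\mathcal R$ is a sum over edges of one-particle increments of $F$ with coefficients $O(L^{-2})$.

\begin{lemma}\label{compare}
Let $s>0$, let $f$ be bounded uniformly in $L$, and let $F=\sum_\bx f m_\emptyset$. Then $\av{\fS F}=o(L^{-3/2})$. If moreover $|f(\bx)|\le C/L$ unless two coordinates are at distance in $[2,R]$, then $\av{\fS F}=o(L^{-2})$.
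\end{lemma}

\begin{proof}
By \eqref{dynkin}, $\av{\fL F}=o(L^{-2})$. In \eqref{decomp}, $|V|$ is at most $C/N$ times an average of $|f|$ over tuples with one coordinate placed at $y$ and the others sampled from $\xi$. The bracket is at most $C/N^2$ times such an average with two coordinates placed in $\{x,y\}$. The rates are $O(\xi_x/L+L^{-2})$. So $\av{\sum cV^2}$ and the last two terms of \eqref{decomp} are $O(L^{-2})$.

Under the second hypothesis these bounds improve to $O(L^{-3})$. Indeed, the factor $\xi_x/L$ samples one more fast particle, at $x$. If $|f|>C/L$, then two of the sampled fast particles are on distinct sites within distance $R+1$, and \eqref{apriori} applies. For the terms with rates $O(L^{-2})$, the sum over $y$ of the averages of $|f|$ has bounded mean, again by \eqref{apriori}. Now apply \eqref{current}.
\end{proof}

\subsection{The fluid and the fragments around a cluster}

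In the next two proofs we assume $s>0$. The case $s=0$ follows, since by Lemma~\ref{pair} an initial interval of length $s'$ contributes at most $Cs'+o(1)$ to the normalised quantities. We also pass to subsequences along which these bounded quantities converge.

\begin{lemma}\label{fluid}
Let $P$ be a block of a partition $\tau$ of $[k]$. For each fixed $z\neq0$,
\[
D(z):=\Big\langle\sum_{\bx\text{ with partition }\tau}m_\emptyset(\bx)\,(b_{x_P+z}-\rho_c)\Big\rangle\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
\emph{Neighbours.} By concavity of the square root,
\[
\fL\sum_y\sqrt{\xi_y}\le C-c\sum_{x\sim y,\ \xi_y>0}\xi_x\xi_y^{-1/2}.
\]
So the last sum has bounded average. H\"older's inequality and Lemma~\ref{pair} then give $\av{\sum_{x\sim y}\xi_x\one\{\xi_y>0\}}\le CL^{1/3}$. For $|z|=1$ we may thus restrict $D(z)$ to slow sites $y=x_P+z$.

The restricted sum has the form $\sum_x(\xi_x/N)Y_x(\xi)(b_y-\rho_c)\one\{\xi_y=0\}$, with $y=x+z$. Here $Y_x$ is bounded and has one-particle increments $O(1/N)$. As $b-\rho_c$ has mean zero under $\nu$, there is a function $\beta$ with
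\[
b-\rho_c=r_b\one\{b<A\}\beta(b)-q_b\beta(b-1).
\]
Apply \eqref{current} with $V=\beta(b_y)Y_x$ on the depositions from $x$ to $x+z$. This gives $D(z)\to0$.

\emph{Harmonicity.} Let $\psi$ have finite support in $\{|z|\ge2\}$. Put $f_y(\bx)=\psi(y-x_P)$ if $\bx$ has partition $\tau$, and $f_y(\bx)=0$ otherwise. Let
\[
F_y=\sum_\bx\Pi f_y(\bx)\,m_\emptyset(\bx),\qquad F=\sum_y(b_y-\rho_c)F_y .
\]
Then $\sum_y|F_y|\le C$. In \eqref{decomp}, $V=\pm F_y+O(1/N)$, and the bracket is $\nabla_{xy}F_y+O(N^{-2})$. Both $F_y$ and $\nabla_{xy}F_y$ only involve tuples that contain a fast particle at bounded distance at least $2$ from $y$. That particle is not at $x$. By \eqref{apriori}, $\av{\sum cV^2}=O(1/L)$, and the other two terms of \eqref{decomp} are $O(L^{-2})$. Hence $\av{\fS F}=o(1/L)$.

On the other hand, \eqref{apriori}--\eqref{block} give $\av{\fS F}=a\sum_z\Delta\psi(z)D(z)+O(L^{-2})$. So the limit of $D$ is bounded, harmonic on $\{|z|\ge2\}$ and zero on $\{|z|=1\}$. By recurrence it vanishes.
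\end{proof}

\begin{lemma}\label{contact}
\begin{enumerate}
\item[(i)] Let $P,Q$ be blocks of $\tau$ and fix $|z|\ge2$. Then
\[
L\big\langle m_\emptyset(\text{partition }\tau,\ x_Q-x_P=z)\big\rangle-\theta\,\mathrm B(|P|,|Q|)\big\langle m_\emptyset(\text{partition }\tau^{PQ})\big\rangle\longrightarrow0 .
\]
\item[(ii)] Consider the samples with one pair of groups at distance in $[2,R]$ and a different pair within distance $\delta n$. Their weight has average at most $(C\delta^2+o(1))/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the total.} For $i\ne j$, let $W_k(z)=\av{m_\emptyset(x_j-x_i=z)}$. For test functions of $x_j-x_i$ alone, we may use \eqref{dual} with two particles, since $\fS$ conserves $\sum\xi_x$. The difference jumps to each neighbour at rate $2a$, and from $|z|=1$ to $0$ at the additional rate $2$. Apply Lemma~\ref{compare} to the indicator of $z$. It gives $W_k(z)=aW_k(0)+o(1/L)$ for $|z|=1$, and $\Delta W_k(z)=o(1/L)$ for $|z|\ge2$. By \eqref{apriori} and recurrence,
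\begin{equation}\label{total}
LW_k(z)-\theta W_k(0)\longrightarrow0\qquad\text{for each }z\ne0 .
\end{equation}

\emph{Step 2: a reduced chain.} Fix a partition $\pi$ and a block $B$. Consider the coordinates in $B$ alone, on $\mathbf Z^2$ and modulo translations. Let $*$ be the state in which they coincide. A \emph{split state} $\omega$ consists of two groups $P,Q$ at a displacement $z$ with $|z|\ge2$. Put $\lambda(\omega)=\mathrm B(|P|,|Q|)$.

The operator $\sD\Pi$ generates a chain on the split states, absorbed in $*$; call its rates $\mathsf Q$. It cannot create a third group. For $|z|\ge3$ the displacement is a simple random walk, and from $|z|=2$ the chain can jump to $*$. By recurrence it is absorbed almost surely.

The generator $\mL$ is reversible for the product over sites of $a(a+1)\cdots(a+j-1)$, where $j$ is the number of coordinates at the site. Write down the symmetry relation for $\hat\one_\omega$ against $\hat\one_{\omega'}$ and against $\hat\one_*$. Using \eqref{ext} and comparing the coefficients of $a^3$, we find
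\begin{equation}\label{balance}
\lambda(\omega')\mathsf Q(\omega',\omega)=\lambda(\omega)\mathsf Q(\omega,\omega'),\qquad
\sD(\one_\omega)_1(*)=\lambda(\omega)\mathsf Q(\omega,*).
\end{equation}

\emph{Step 3: a lower bound.} Let $\chi\in[0,1]$ be a function of the positions of the smallest elements of the blocks of $\pi$. Choose it $C/(\delta n)$-Lipschitz, equal to $1$ if they are at mutual distance at least $3\delta n$, and equal to $0$ if two are within $2\delta n$. Let $f_\omega=\chi$ on tuples whose partition is $\pi$ with $B$ split according to $\omega$, and $f_\omega=0$ otherwise. Define $f_*$ likewise, with $B$ unsplit. Put
\[
\varrho(\omega)=\lim\frac{L\av{\sum f_\omega m_\emptyset}}{\theta\lambda(\omega)},\qquad\varrho(*)=\lim\Big\langle\sum f_*m_\emptyset\Big\rangle .
\]
The function $\hat f_\omega$ satisfies the second hypothesis of Lemma~\ref{compare}. So $a^{-2}\av{\sum\mL\hat f_\omega\,m_\emptyset}\to0$, and we evaluate this with \eqref{ext}.

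On tuples where $B$ is in the split state $\omega'$ and the other blocks are intact, $\sD\Pi f_\omega=\chi\,\mathsf Q(\omega',\omega)+O(1/n)$, and only finitely many $\omega'$ contribute. On all other separated tuples $f_\omega=0$, so $\s D\Pi f_\omega\ge0$. In the term $a^2\sD(f_\omega)_1$, only tuples with partition $\pi$ survive, by \eqref{apriori}. There it equals $a^2[\chi\,\sD(\one_\omega)_1(*)+O(1/n)]$. With \eqref{balance} we obtain
\[
\sum_{\omega'}\mathsf Q(\omega,\omega')\varrho(\omega')\le0 ,
\]
where the sum includes $*$. Thus $\varrho$ is non-negative and superharmonic, and so $\varrho(\omega)\ge\varrho(*)$.

\emph{Step 4: conclusion.} Fix $i,j,z$. Sum this lower bound over all $\pi$ with $i,j$ in a common block $B$, and over all splits of $B$ with $i\in P$ and $j\in Q$. For each $B$,
\[
\sum_{P\ni i,\ Q\ni j}\mathrm B(|P|,|Q|)=\int_0^1\big(v+(1-v)\big)^{|B|-2}\ud v=1 .
\]
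By \eqref{apriori}, the cut-off $\chi$ removes weight $O(\delta^2)$ from $\varrho(*)$. So the lower bounds add up to the total \eqref{total}, up to $O(\delta^2)$. Letting $\delta\to0$ proves (i). For fixed $\delta$, this proves (ii) for samples without slow coordinates.

Slow coordinates outside the two pairs in (ii) can be summed out. If the closer pair contains a slow coordinate, summing it out costs $C/L$ and leaves two groups within $\delta n+R$. If only the other pair contains one, summing it out costs $C\delta^2$. In both cases \eqref{apriori} concludes.
\end{proof}

\section{A bound on generator differences}\label{s:gen}

Let $G$ solve $\Delta G=1/L-\delta_0$ on $V$, with $\min G=1$. We use the standard estimates
\[
G(z)=\frac1{2\pi}\log\frac n{1+|z|}+O(1),\qquad|G(z)-G(z')|\le\frac C{1+|z|}\quad(z\sim z').
\]
Fix $k$, and put
\[
G_0=\min_{|z|\le4k+9}G(z),\qquad g=\min(G/G_0,1).
\]
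Then $aT\sim LG_0$. There is a fixed $R_0$ such that
\begin{equation}\label{lapg}
\Delta g=\frac1{LG_0}\quad\text{for }|z|>R_0,\qquad\sum_{|z|\le R_0}\Delta g=-\frac{1+o(1)}{G_0},\qquad|\Delta g|\le\frac C{G_0}.
\end{equation}
Also $\Delta g=0$ for $|z|\le4$. Write $|\nabla g|(z)=\max_{z'\sim z}|g(z')-g(z)|$.

\subsection{The generator on logarithmic test functions}

Call $f$ \emph{admissible} if it is a function of $(g(x_i-x_j))_{i<j}$ that is bounded and Lipschitz, uniformly in $L$. Put
\[
F_f=\sum_{S,\bx}\hat f(\bx)\,m_S(\bx).
\]
This is an average over all $k$-tuples of distinct particles, fast or slow. It is therefore a polynomial in $\eta=\xi+b$, and it is unaffected by a particle changing phase on the spot. A sample is \emph{crowded} if two of its groups are within distance $2$.

\begin{lemma}\label{basic}
For admissible $f$,
\[
T\av{\fL F_f}=aT\Big\langle\sum_{(S,\bx)\text{ uncrowded}}m_S(\bx)\sum_{P\text{ fast}}\Delta_Pf(\bx)\Big\rangle+o(1).
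\]
\end{lemma}

\begin{proof}
The operators below move each coordinate by at most $2k+2$ steps. The oscillation of $f$ under such moves is at most $C\Omega/G_0$, where
\[
\Omega(\bx)=\sum_{i,j:\ |x_i-x_j|\ge4}|x_i-x_j|^{-1}.
\]
By \eqref{apriori}, the weighted average of $\Omega$ is $O(1/n)$.

Write $q_x=q_{\eta_x}$ at slow sites and $q_x=0$ at fast ones. The jump rate from $x$ to $y$ is
\[
\xi_x(a+\xi_y)+\frac{\xi_xq_y+q_x\xi_y}L+O(L^{-2}).
\]
The middle term is symmetric in $x,y$. It only sees second differences of $F_f$, which involve two sampled particles on the edge and carry a factor $N^{-2}$. The last term sees first differences, with a factor $N^{-1}$. After multiplication by $T$, each contributes at most a constant times the average of $\Omega$.

By \eqref{dual}, the first term gives $\sum_{S,\bx}m_S\,\mL_S\hat f$, where $\mL_S$ is $\mL$ acting on the fast coordinates only. On uncrowded samples, \eqref{block} gives $\mL_S\hat f=a\sum_{P\text{ fast}}\Delta_Pf+O(a^2\Omega/G_0)$, and the error is negligible.

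Call a crowded sample \emph{exceptional} if two fast coordinates are adjacent and, in addition, a slow coordinate is adjacent to some coordinate. On the other crowded samples, the inclusion part of $\mL_S$ either vanishes or equals $\sI$. There $|\mL_S\hat f|\le Ca\Omega/G_0$, by \eqref{ext}. On exceptional samples $|\mL_S\hat f|\le C\Omega/G_0$. The contribution of crowded samples is thus at most
\[
CL\Big\langle\sum_{\rm crowded}m_S\,\Omega\Big\rangle+CL^2\Big\langle\sum_{\rm exceptional}m_S\,\Omega\Big\rangle .
\]
The two classes have weights $O(L^{-1})$ and $O(L^{-2})$. So the samples with no pair at distance in $[4,R]$ contribute at most $C/R$, with $C$ independent of $R$. The remaining ones contribute $o(1)$ by Lemma~\ref{contact}(ii); in the exceptional case we first sum out the slow coordinate. Let $R\to\infty$.
\end{proof}

\begin{lemma}\label{cross}
We have
\[
aT\Big\langle\sum_{\rm uncrowded}m_S\sum_{P\text{ fast}}\ \sum_{Q\ne Q'}|\nabla g|(x_P-x_Q)\,|\nabla g|(x_P-x_{Q'})\Big\rangle\longrightarrow0 ,
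\]
where $Q,Q'$ run over the groups other than $P$.
\end{lemma}

\begin{proof}
Recall that $|\nabla g|(z)\le C/(G_0(1+|z|))$. If $Q$ or $Q'$ is slow, summing it out and using \eqref{apriori} gives $O(1/G_0)$. If the two distances have a ratio outside $[\delta,1/\delta]$, the contribution is at most $C\delta\,G_0^{-1}\sum_{z\ne0}|z|^{-2}\le C\delta$.

For the remaining samples, use the admissible function
\[
f=\frac1{G_0}\sqrt{1+G_0^2\big(g(x_i-x_j)-g(x_i-x_l)\big)^2},
\]
where $i,j,l$ are given indices. By convexity, each $\Delta_Pf$ is a non-negative term plus an error bounded by a constant times the sum of $|\Delta g|$ over pairs of groups. By \eqref{apriori} and \eqref{lapg}, these errors contribute $O(1)$ in Lemma~\ref{basic}. So do the non-negative terms, since $T\av{\fL F_f}=O(1)$.

Suppose $i,j,l$ lie in three different fast groups, and the distances from $x_i$ to $x_j$ and to $x_l$ have ratio in $[\delta,1/\delta]$. Then the non-negative term for the group of $j$ is at least $c_\delta G_0|\nabla g|^2(x_i-x_j)$. The same holds for $l$. Hence these samples contribute $O_\delta(1/G_0)$. Let $L\to\infty$ and then $\delta\to0$.
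\end{proof}

\subsection{Subsolutions}

Fix a partition $\pi$ of $[k]$. For a pair $e=\{i,j\}$ write $g_e=g(x_i-x_j)$ and $t_e=1-g_e$. The smallest elements of the blocks of a partition $\sigma$ are its \emph{representatives}. Let $E_\sigma$ be the set of pairs of representatives, and let $s_\sigma$ be twice the sum of $t_e$ over the pairs $e$ that lie inside a block.

A \emph{split} of $\pi$ is a partition $\sigma$ obtained by dividing one block in two. Let $e_\sigma$ be the pair of representatives of the two parts. For splits $\sigma$ define
\begin{align*}
H_\pi&=(1-s_\pi)_+\prod_{e\in E_\pi}(t_e-s_\pi)_+,\\
H_\sigma&=g_{e_\sigma}(1-s_\sigma)_+\prod_{e\in E_\sigma\setminus\{e_\sigma\}}(t_e-s_\sigma)_+,\\
H'_\sigma&=\Big(g_{e_\sigma}-s_\sigma-\sum_{e\in E_\pi}g_e\Big)_+ .
\end{align*}
Let $f_\pi$ be the maximum of all these functions. It is admissible. If $g_e$ is replaced by the indicator that $e$ lies inside a block of $\tau$, then $f_\pi$ becomes $\one_\pi(\tau)$. For a function $\phi$ on partitions, write $\nabla_{PQ}\phi=\phi(\tau^{PQ})-\phi(\tau)$.

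\begin{lemma}\label{sub}
Let $P$ be a group of an uncrowded sample with partition $\tau$. In the sums below, $Q,Q'$ are groups other than $P$.
\begin{enumerate}
\item[(i)] Always
\[
\Delta_Pf_\pi\ge-C\sum_Q|\Delta g|(x_P-x_Q)-C\sum_{Q\ne Q'}|\nabla g|(x_P-x_Q)\,|\nabla g|(x_P-x_{Q'}).
\]
\item[(ii)] If all groups are at mutual distance at least $\delta n$, then
\begin{equation}\label{flux}
\Delta_Pf_\pi=\sum_Q\Delta g(x_P-x_Q)\,\nabla_{PQ}\one_\pi+O_\delta(L^{-1}G_0^{-2}).
\end{equation}
\item[(iii)] If one pair of groups is within distance $R_0$ and all other pairs are at distance at least $\delta n$, then \eqref{flux} holds with error $O_\delta(G_0^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $f_\pi(\bx)=0$ there is nothing to prove. Otherwise the maximum is attained by a product of factors $\alpha_j\in(0,1]$, each affine in the variables $g_e$, and it suffices to bound $\Delta_P$ of this function. Regard the factors as functions of the values of $g$ between groups. We claim that in each of these variables, all factors are monotone in the same direction.

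This is trivial for $H'_\sigma$. For $H_\sigma$ and $H_\pi$, positivity gives $t_e>s_\sigma$ for all $e\in E_\sigma\setminus\{e_\sigma\}$, where we allow $\sigma=\pi$ with $e_\pi$ absent. So two groups joined by such an $e$ are not joined by a pair inside a block of $\sigma$. They are not joined by $e_\sigma$ either, because a representative outside $e_\sigma$ shares its group with no other representative. This proves the claim. Now use
\[
\prod_j(\alpha_j+\delta_j)_+\ge\prod_j\alpha_j+\sum_j\delta_j\prod_{l\ne j}\alpha_l-\sum_{j,l}(\delta_j)_-(\delta_l)_+ ,
\]
where $\delta_j$ is the increment of the $j$-th factor when $P$ moves by one step. By the claim, the last sum is bounded by products of increments of $g$ for two different groups $Q\neq Q'$. Summing over the four steps gives (i).

(ii) Between different groups we have $1/G_0\le g\le C_\delta/G_0$. A function indexed by $\sigma$ vanishes unless $\sigma$ refines $\tau$, since otherwise $s_\sigma>1$. Comparing the remaining functions, we find for large $L$
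\[
f_\pi=\begin{cases}\prod_{e\in E_\pi}t_e&\text{if }\tau=\pi,\\ g_{e_\tau}\prod_{e\in E_\tau\setminus\{e_\tau\}}t_e&\text{if $\tau$ is a split of }\pi,\\ 0&\text{otherwise.}\end{cases}
\]
In the second case, the bound $g\ge1/G_0$ ensures $H'_\tau\le H_\tau$. The formula stays valid when $P$ moves by one step. Applying $\Delta_P$ gives \eqref{flux}.

(iii) Let $g^\circ=1-t^\circ$ be the value of $g$ for the close pair, so that $t^\circ=O(1/G_0)$. Let $\tau^+$ be $\tau$ with this pair merged. The other values of $g$ between groups are $O_\delta(1/G_0)$, and they change by $O_\delta(1/n)$ under bounded moves. It therefore suffices to show that, up to $O_\delta(G_0^{-2})$,
\[
f_\pi=\begin{cases}g^\circ-\sum_{e\in E_\pi}g_e&\text{if }\tau^+=\pi,\\ t^\circ&\text{if }\tau=\pi,\\ g_{e_{\tau^+}}&\text{if $\tau^+$ is a split of }\pi,\\0&\text{otherwise.}\end{cases}
\]
In the first case $H'_\tau$ equals the stated value, and every function is at most $(1-t^\circ)\prod_{e\in E_\pi}t_e$. In the second case $f_\pi=H_\pi=\prod_{e\in E_\pi}t_e$. In the third case $H_{\tau^+}$ has the stated value, and $H'_{\tau^+}\le g_{e_{\tau^+}}$.

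It remains to bound a function indexed by $\sigma\ne\tau^+$ when $\pi\notin\{\tau,\tau^+\}$. It vanishes unless $\sigma$ refines $\tau^+$. In that case some pair $e\in E_\sigma\setminus\{e_\sigma\}$ lies inside a block of $\tau^+$, so $t_e\le t^\circ$.

Suppose $H_\sigma>0$. Then $s_\sigma<t^\circ$, so $\sigma$ refines $\tau$. Positivity of the other factors and $\tau\ne\pi$ force $\sigma=\tau$ to be a split. Then $H_\sigma\le g_{e_\sigma}t^\circ=O_\delta(G_0^{-2})$.

For $H'_\sigma$, suppose first that $e$ can be chosen in $E_\pi$. Then $H'_\sigma\le(t_e-t_{e_\sigma}-s_\sigma)_+$, and $H'_\sigma>0$ would force $\tau=\pi$. Otherwise $e=\{j,l\}$ and $e_\sigma=\{i,j\}$ with $\{i,l\}\in E_\pi$, and $x_i$ is far from both $x_j$ and $x_l$. Then $H'_\sigma\le(g_{\{i,j\}}-g_{\{i,l\}})_+=O_\delta(1/n)$.
\end{proof}

\subsection{Proof of Proposition~\ref{approx}}

For a function $\phi$ on partitions of $[k]$, define
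\[
p_\phi=\sum_{S,\bx}m_S(\bx)\,\phi(\tau),\qquad
J(\phi)=aT\Big\langle\sum_{S,\bx}m_S(\bx)\sum_{P\text{ fast}}\sum_{Q\ne P}\Delta g(x_P-x_Q)\,\nabla_{PQ}\phi\Big\rangle .
\]

\emph{Step 1: a lower bound.} Apply Lemma~\ref{basic} to $f_\pi$. On the samples covered by Lemma~\ref{sub}(ii) and (iii), the errors in \eqref{flux} contribute $O_\delta(1/G_0)$. On the other samples use Lemma~\ref{sub}(i). There the gradient terms vanish by Lemma~\ref{cross}. The terms with $|\Delta g|$ contribute at most $C\delta^2+o(1)$, by \eqref{lapg}, \eqref{apriori} and Lemma~\ref{contact}(ii). The same bound covers the part of $J(\one_\pi)$ that comes from these samples and from crowded ones. Letting $\delta\to0$,
\begin{equation}\label{lower}
T\av{\fL F_{f_\pi}}\ge J(\one_\pi)-o(1).
\end{equation}

\emph{Step 2: equality.} Put
\[
\epsilon_L(r)=\frac1{N^2}\,\E\sum_{x\ne y}\frac{G(x-y)}{\log L}\,\eta_{r,x}\,\eta_{r,y}.
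\]
By Lemma~\ref{pair}, its time integral is $O(1/\log L)$. By \eqref{sep}, $\epsilon_L(0)\to0$. Since $f_\pi$ is Lipschitz and equals $\one_\pi$ at partitions, we have $\E|F_{f_\pi}-p_{\one_\pi}|(\eta_r)\le C\epsilon_L(r)+o(1)$. So \eqref{dynkin} and \eqref{lower} give
\[
\E\big[Z\big(p_{\one_\pi}(\eta_t)-p_{\one_\pi}(\eta_s)\big)\big]-J(\one_\pi)\ge-C\big(\epsilon_L(s)+\epsilon_L(t)\big)-o(1).
\]
The left-hand sides add up to zero over $\pi$, because $p_1$ is constant and $J(1)=0$. Hence the same bound holds for their absolute values. By linearity it extends to every $\phi$.

\emph{Step 3: identification of $J$.} Let $\Phi=\varphi_{m_1}\cdots\varphi_{m_l}$ with all $m_i\ge2$, and let $k=\sum_im_i$. Let $\pi_0$ have blocks of sizes $m_i$, and let $\phi(\tau)$ be the indicator that $\pi_0$ refines $\tau$. Then $p_\phi=\Phi(X^L)+O(1/N)$. If $\nabla_{PQ}\phi\ne0$, then $\tau^{PQ}$ has no singleton, so only $Q$ can be slow.

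By \eqref{lapg}, $aT\Delta g=1+o(1)$ outside the ball of radius $R_0$, and its sum over that ball is $-L(1+o(1))$. Up to $o(1)$, we find the following contributions to $J(\phi)$.
\begin{itemize}
\item Two fast groups outside the ball give $\sum m_\emptyset\sum_{P\ne Q}\nabla_{PQ}\phi$. This is the merging term of $\mA\Phi(X^L)$.
\item Two fast groups inside the ball give, by Lemma~\ref{contact}(i), the generator that splits a block into given parts $P,Q$ at rate $2\theta\,\mathrm B(|P|,|Q|)$. This is the splitting term of $\mA\Phi(X^L)$, because
\[
2\mathrm B(|P|,|Q|)=\int_0^1\frac{v^{|P|}(1-v)^{|Q|}+v^{|Q|}(1-v)^{|P|}}{v(1-v)}\ud v .
\]
\item A slow $Q$ outside the ball gives $(1-|X^L|)\sum_i\partial_i\Phi(X^L)$, since the slow particles have total mass $1-|X^L|$.
\item A slow $Q$ inside the ball gives $-(\rho_c/\rho)\sum_i\partial_i\Phi(X^L)$, by Lemma~\ref{fluid}.
\end{itemize}
The last two contributions add up to the drift in \eqref{limgen}. Hence $J(\phi)=\av{\mA\Phi(X^L)}+o(1)$. This proves the proposition for monomials, and by linearity for all $\Phi\in\mD$. \qed

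\end{document}
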